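# ONE FLAT METRIC SUFFICES: FROBENIUS MANIFOLDS AND BIHAMILTONIAN STRUCTURES FROM A SINGLE POISSON BRACKET

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the second metric of a flat pencil, and the second bracket of a bihamiltonian structure, can be recovered from the singularities of the first. Near a zero satisfying three explicit conditions, a holomorphic flat contravariant metric is a product of intersection forms of generically semisimple Frobenius manifolds. No second metric, unity or homogeneity is assumed. For an arbitrary Frobenius manifold, every dispersive deformation of the one bracket defined by the intersection form is automatically bihamiltonian, provided it is holomorphic across the discriminant. In the semisimple case these deformations are classified by $n$ constants.

## Introduction

Throughout, $M$ is a complex manifold of dimension $n$ and all objects are holomorphic.

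**Definition 0.1.** A *flat metric* is a symmetric tensor $g=(g^{ij})$ with $\det g\not\equiv0$, flat outside the *discriminant* $D=\{\det g=0\}$, whose contravariant Christoffel symbols $\Gamma^{ij}_k$ are holomorphic on all of $M$.

Equivalently, $g^{ij}\partial_x+\Gamma^{ij}_kx^k_x$ is a Poisson bracket of hydrodynamic type [DN]. We regard $\Gamma=\Gamma_kdx^k$ as a matrix of 1-forms. The Levi-Civita connection on covectors is given by
$$g\nabla\xi=g\,d\xi+\Gamma\xi .\tag{0.1}$$
This formula defines a holomorphic $\Gamma$ in any holomorphic frame of $T^*M$. Compatibility with $g$ and flatness read
$$dg=\Gamma+\Gamma^T,\qquad d\Gamma=\Gamma^T\wedge g^{-1}\Gamma .\tag{0.2}$$
For a covector field $u$, the operator $\nabla_{gu}$ has holomorphic coefficients:
$$(\nabla_{gu}\xi)_k=u_ig^{ij}\partial_j\xi_k+u_i\Gamma^{ij}_k\xi_j .\tag{0.3}$$

**Definition 0.2.** A point $p$ with $g(p)=0$ is a *nondegenerate zero* if $\eta=\partial_eg(p)$ is invertible for some $e\in T_pM$. We then put $R=\eta^{-1}\Gamma_e(p)$. The zero is *nonresonant* if, for some such $e$, no two eigenvalues of $R$ differ by a nonzero integer.

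Let $^*$ denote the adjoint with respect to $\eta$. By (0.2), $R+R^*=1$. So at a nonresonant zero $R$ has no integer eigenvalues.

**Definition 0.3.** The metric has *normal form* in coordinates $t^1,\dots,t^n$ if $\partial_1g=\eta$ is a constant invertible matrix and $\partial_1\Gamma=0$.

In this case $g-c\eta$ is a translate of $g$, so $g$ and $\eta$ form a flat pencil. The intersection form $g(\xi,\zeta)=i_E(\xi\cdot\zeta)$ of a Frobenius manifold has normal form in flat coordinates.

Dubrovin [Du2] proved that a regular quasihomogeneous flat pencil comes from a Frobenius manifold. Later converse theorems, such as that of [DLZ2], also start from two compatible metrics. Our first result starts from one.

**Theorem 0.1.** *Let $g$ be a flat metric near $p$ such that*

(i) *$p$ is a nondegenerate zero;*

(ii) *$\det g$ has no multiple factors at $p$;*

(iii) *no nonconstant flat coordinate of $g$ is holomorphic at $p$.*

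*Then the germ of $g$ is a product of intersection forms of generically semisimple Frobenius manifolds, each taken at a zero of its Euler field. If $D$ is irreducible at $p$, there is only one factor. Conversely, every such product for which $R$ has no integer eigenvalue satisfies* (i)–(iii).

The factors may have different charges. Theorem 1.1 gives a necessary and sufficient condition for a regular normal form without assuming (ii) or (iii). It holds at every nonresonant zero.

Our second result concerns dispersive brackets. Let $g$ have normal form on $M=\Delta\times B$. Here $\Delta$ is a disc $|t^1|<\rho$, $B$ is a ball in the variables $t^2,\dots,t^n$, and $\det g\ne0$ for $|t^1|\ge r$, with some $r<\rho$. Every point of every Frobenius manifold gives such a domain, after extension along the unity. Let $P_0$ be the bracket of $g$, and let $P_\eta=\eta\,\partial_x$.

**Definition 0.4.** A *deformation* of $P_0$ is a Poisson bracket
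$$P=P_0+\sum_{k\ge1}\epsilon^{2k}P_k,$$
where $P_k$ is local of degree $2k+1$, with coefficients holomorphic on all of $M$. Two deformations are *equivalent* if they are related by a Miura transformation $t\mapsto t+\sum\epsilon^{2k}F_k$, $\deg F_k=2k$, holomorphic on $M$. A deformation is *normal* if all $P_k$, $k\ge1$, are independent of $t^1$.

For a normal deformation, $P-cP_\eta$ is a translate of $P$. Hence $(P,P_\eta)$ is a bihamiltonian structure, and $\partial_1P=P_\eta$.

**Theorem 0.2.** (a) *Every deformation of $P_0$ is equivalent to a normal one. In particular it has a compatible second bracket.*

(b) *Two equivalent normal deformations are related by a Miura transformation independent of $t^1$. Such a transformation preserves $P_\eta$, so it identifies the two pencils.*

No semisimplicity is needed. In [Du2] a classical $W$-algebra is defined as a *pair* of brackets, because a single bracket has no invariants where $g$ is invertible (a fact proved in [Ge], [DMS], [DZ]). Theorem 0.2 shows that the discriminant carries all the missing information. Two consequences follow. Any local bracket whose leading metric is as in Theorem 0.1 carries an integrable hierarchy (Corollary 3.1). In the semisimple case, one Jacobi identity and $n$ constants determine the corrections of all orders (Corollary 3.2).

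Several ingredients come from earlier work.

- Linear flat metrics were described by Balinskii and Novikov [BN].
- Birkhoff's problem is the standard source of flat structures: see M. Saito [Sa], Sabbah [Sab] and, for systems of Okubo type, Kato, Mano and Sekiguchi [KMS].
- The homotopy in Lemma 1.3 is Moser's method. Its closest precursor is the stability theorem of Varchenko and Givental [VG] for period maps and intersection forms of quasihomogeneous singularities.
- Lemma 3.1 is Getzler's vanishing theorem [Ge], with a growth estimate added.
- Deformations of semisimple *pairs* of brackets were classified in [LZ1], [DLZ1], [CPS]. Falqui and Lorenzoni [FL] showed that such a pair is exact precisely when its central invariants are constant.

The statements about deformations are formal in $\epsilon$. We do not claim that the Frobenius structure in Theorem 0.1 is unique.

## 1. From a flat metric to a flat pencil

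Let $L$ denote $T^*M$, considered as a bundle with the form $g$ and the connection $\nabla$. The identity $\theta:TM\to L^*$ is an $L^*$-valued 1-form. Since $\nabla$ has no torsion, $d^\nabla\theta=0$. By (0.1) and (0.2), the connection on $L^*$ is $d-\Gamma^Tg^{-1}$.

Let $\gamma(\lambda)$ be a curve with $\gamma(0)=p$ and $\gamma'(0)=e$, where $\eta=\partial_eg(p)$ is invertible. Along $\gamma$ the connection has a simple pole with residue $R$.

**Definition 1.1.** The curve $\gamma$ is an *Euler curve* if $R$ is invertible and

(E1) $\nabla=d+R\,d\lambda/\lambda$ in some holomorphic frame of $\gamma^*L$;

(E2) the equation $g\nabla_\lambda\sigma=\gamma'$ has a holomorphic solution $\sigma$ along $\gamma$.

By the elementary theory of Fuchsian systems, (E1) holds if no two eigenvalues of $R$ differ by a nonzero integer, and (E2) holds if $R$ has no integer eigenvalue. So an Euler curve passes through every nonresonant zero.

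**Theorem 1.1.** *Let $p$ be a zero of a flat metric $g$.*

(a) *The metric has normal form near $p$, with $\Gamma_1(p)$ invertible, if and only if an Euler curve passes through $p$.*

(b) *In that case the coordinates can be chosen so that $\eta$ is the metric of a solution of the WDVV equations with unity $\partial_1$, and $g(\xi,\zeta)=i_E(\xi\cdot\zeta)$ for a vector field $E$ with ${\cal L}_E(\cdot)=\cdot$ and $E(p)=0$.*

(c) *Suppose in addition that $R$ is diagonalizable and that $\det\partial_Xg(p)$ is a power of a linear form in $X$. Then they can be chosen so that this is a Frobenius manifold with Euler field $E$.*

In normal form the $t^1$-axis is an Euler curve, with constant $\sigma=\Gamma_1(p)^{-1}\partial_1$. Conversely, let $\gamma$ be an Euler curve. Choose coordinates $(\lambda,y)$ on a small domain $\Delta\times B$, with $B$ a ball, such that $\gamma=\{y=0\}$. We may assume that $\det g\neq0$ on $A\times B$, where $A=\{\lambda\in\Delta:|\lambda|>r\}$.

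**Lemma 1.1.** *After shrinking $B$, the bundle $L$ has a frame in which*
$$g=\lambda\eta+g_0(y),\qquad \Gamma=\eta R\,d\lambda+\Gamma_a(y)\,dy^a .\tag{1.1}$$
*In this frame*
$$d\Gamma=0,\qquad \Gamma^T\wedge g^{-1}\Gamma=0 .\tag{1.2}$$

*Proof.* In the frame (E1) write $g=\lambda\eta H(\lambda)$, with $H(0)=1$. Since $R+R^*=1$, the form $\lambda\eta$ is parallel. Hence $H$ is a parallel self-adjoint endomorphism. Changing the frame by $H^{-1/2}$ preserves (E1) and gives $g=\lambda\eta$ along $\gamma$.

Extend this frame to $A\times B$ by parallel transport in $y$. In the resulting frame $f$ we still have $\nabla=d+R\,d\lambda/\lambda$ and $g=\lambda\eta$. Use $f$ to glue $L$ to the trivial bundle over $\{r<|\lambda|\le\infty\}\times B$.

We obtain a bundle on ${\bf P}^1\times B$ whose restriction to $y=0$ is trivial. By Birkhoff factorization with parameters [Mal], it is trivial after shrinking $B$. Take the global frame that equals $f$ at $\lambda=\infty$. It differs from $f$ by a matrix $1+O(1/\lambda)$.

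In this frame $g$ and $\Gamma$ are entire in $\lambda$, and at infinity
$$g=\lambda\eta+O(1),\qquad\Gamma_\lambda=\eta R+O(1/\lambda),\qquad\Gamma_a=O(1).$$
Liouville's theorem gives (1.1). In the second equation of (0.2), the left side is now independent of $\lambda$ and the right side tends to zero as $\lambda\to\infty$. So both vanish. ∎

We work in this frame from now on.

**Lemma 1.2.** *There is a holomorphic section $\sigma$ of $L$ near $p$ with $g\nabla\sigma=\theta$.*

*Proof.* The equation is completely integrable outside $D$. So the solution in (E2) extends to $A\times B$. Split it by its Laurent series in $\lambda$ as $\sigma_++\sigma_-$, with $\sigma_-=O(1/\lambda)$. Note that $\sigma_-=0$ for $y=0$. The form
$$\beta=g\nabla\sigma_-=\theta-g\nabla\sigma_+$$
is entire in $\lambda$. By (1.1), its $d\lambda$-component is $O(1/\lambda)$ and its other components are bounded. Therefore $\beta=\beta_a(y)dy^a$.

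The $d\lambda\wedge dy^a$ component of $d^\nabla\beta=0$ is $(\eta R)^Tg^{-1}\beta_a=0$. Since $R$ is invertible, $\beta=0$. Thus $\sigma_-$ is parallel and vanishes for $y=0$, so $\sigma_-=0$. ∎

Let ${\cal U}$ be the set of $v\in{\bf C}^n$ for which the map $X\mapsto\Gamma_X(p)v$ is invertible. Since $g(p)=0$, Lemma 1.2 gives $\Gamma(p)\sigma(p)=\theta(p)$. Hence ${\cal U}$ contains $\sigma(p)$. Being Zariski open, it is connected.

For $v\in{\cal U}$ the form $\Gamma v$ is closed by (1.2). So $\Gamma v=dt$ for a system of local coordinates $t$ centred at $p$.

**Lemma 1.3.** *For any $v\in{\cal U}$, the germ of $g$ is isomorphic to the metric whose components and Christoffel symbols in the coordinates $t$ are the matrices* (1.1).

*Proof.* Join $v_0=v$ to $v_1=\sigma(p)$ by a smooth path $v_s$ in ${\cal U}$. Put
$$\sigma_s=v_s+s(\sigma-\sigma(p)),\qquad\theta_s=g\nabla\sigma_s .$$
Since $\theta_s(p)=\Gamma(p)v_s$, each $\theta_s:TM\to L^*$ is invertible near $p$. Use it to transfer the form $g$ from $L$ to $T^*M$, and call the result $g_s$. Then $g_1$ is the given metric, and $\theta_0=dt$.

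Outside $D$ take a local parallel orthonormal frame $f_a$ of $L$, and set $x_s^a=g(\sigma_s,f_a)$. Then $dx^a_s=\langle\theta_s,f_a\rangle$. So the $x^a_s$ are orthonormal flat coordinates of $g_s$, and $\theta_s$ carries $\nabla$ to the Levi-Civita connection of $g_s$. In particular the metric with $s=0$ is the one in the statement.

The vector field
$$X_s=-\theta_s^{-1}(g\,\partial_s\sigma_s)$$
is holomorphic and vanishes at $p$. Its flow therefore exists near $p$ for $0\le s\le1$. By construction $(\partial_s+X_s)x^a_s=0$. Hence $(\partial_s+{\cal L}_{X_s})g_s=0$ outside $D$, and everywhere by continuity. The time-one flow is the required isomorphism. ∎

In the coordinates $t$, the field $e=\partial_\lambda=\eta Rv$ is constant, $\partial_eg=\eta$, and $\partial_e\Gamma=0$. A linear change making $e=\partial_1$ proves part (a).

*End of the proof of Theorem 1.1.* Put
$$C_X=\eta^{-1}\Gamma_XR^{-1},\qquad U=\eta^{-1}g,\qquad\omega=Rv .$$
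Then $C_e=1$ and $U=\lambda+U_0(y)$. The equations (1.2) become
$$dC=0,\qquad C_X^*U^{-1}C_Y=C_Y^*U^{-1}C_X .$$
Take $Y=e$ and let $\lambda\to\infty$. This gives $C_X^*=C_X$, then $[C_X,U]=0$, and then $[C_X,C_Y]=0$.

The equation $dt=\Gamma v$ says that $X=\eta C_X\omega$. So
$$X\cdot Y=\eta C_XC_Y\omega=\eta C_X\eta^{-1}Y$$
is a commutative associative product with unity $e$. The constant metric $\eta^{-1}$ is invariant, and $dC=0$ gives a potential. This is a solution of WDVV.

Put $E=g\omega$. The operators $U$ and $C_E$ commute with all $C_X$ and agree on the cyclic vector $\omega$. Hence $U=C_E$, which is the formula $g(\xi,\zeta)=i_E(\xi\cdot\zeta)$.

From (0.2) and $R^*=1-R$ we get
$$\partial_XU=C_X+[C_X,R].\tag{1.3}$$
Applying this to $\omega$ gives
$$\eta^{-1}\partial_XE=K\eta^{-1}X,\qquad K=1-R+C_{\eta R\omega}.\tag{1.4}$$
Differentiating $U=C_E$ and using $dC=0$ gives
$$\partial_XU=\partial_EC_X+C_{\partial_XE}.\tag{1.5}$$
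The Lie derivative of the product along $E$ is represented by $\partial_EC_X+C_{\partial_XE}+[C_X,K]$. By (1.3)–(1.5) this equals $C_X$. Part (b) follows.

Suppose that $Rv=\kappa v$. Then $K=1+\kappa-R$ is constant and $K+K^*=1+2\kappa$. So $E$ is affine and conformal, and we have a Frobenius manifold of charge $d=1-2\kappa$. It remains to find an eigenvector of $R$ in ${\cal U}$.

Let ${\frak A}$ be the algebra of the operators $C_X(p)$. A vector $v$ lies in ${\cal U}$ exactly when $Rv$ is cyclic for ${\frak A}$. Since $E(p)=0$, equations (1.3) and (1.5) show that $[\,\cdot\,,R]$ is a derivation of ${\frak A}$. Such a derivation takes values in the nilradical, so
$$\det\partial_Xg(p)=\det\eta\,\det C_X(p).\tag{1.6}$$
Thus the hypothesis on the determinant in (c) means that ${\frak A}$ is local. Let ${\frak m}$ be its maximal ideal. The noncyclic vectors form the hyperplane ${\frak m}\,{\bf C}^n$, which is $R$-invariant. A diagonalizable $R$ has an eigenvector outside this hyperplane. This proves (c). ∎

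**Example 1.1.** The resonance condition cannot be dropped. For an integer $m\ge2$, take coordinates $(a,b)$ and
$$g=\begin{pmatrix}0&a\\a&2mb-2a^m\end{pmatrix},\quad \Gamma_a=\begin{pmatrix}0&m\\1-m&-ma^{m-1}\end{pmatrix},\quad\Gamma_b=\begin{pmatrix}0&0\\0&m\end{pmatrix}.$$
This is a flat metric, with flat coordinates $a^m/m$ and $ba^{-m}+\log a$. The origin is a nondegenerate zero, and $R$ is invertible for every admissible $e$.

A solution of (E2) would give a fixed point of the affine holonomy around $a=0$. That holonomy is a nonzero translation. So this metric has no normal form.

## 2. From a flat metric to Frobenius manifolds

We now assume (i)–(iii) and show that resonances cannot occur. Fix $e$ with $\eta$ invertible. Choose coordinates $(\lambda,y)$ on $\Delta\times B$ with the $\lambda$-axis tangent to $e$. For small $\Delta$ and $B$, the discriminant is an $n$-sheeted branched covering of $B$, disjoint from $A\times B$.

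**Lemma 2.1.** *At a smooth point of $D$, the local monodromy of $\nabla$ is a reflection in a non-isotropic vector. Parallel covectors and parallel endomorphisms of $L$ that are invariant under it are holomorphic at that point.*

*Proof.* By (ii) there is a frame $e_i$ in which $g={\rm diag}(w,1,\dots,1)$, where $w$ is a local equation of $D$ with $dw\neq0$. By (0.2), $\Gamma_{11}=dw/2$, and for $j>1$ the form $dw\wedge\Gamma_{1j}$ is divisible by $w$. So $\Gamma_{1j}/s$ is holomorphic on the double cover $w=s^2$.

Thus $\nabla$ is holomorphic on the cover in the orthonormal frame $e_1/s,e_2,\dots,e_n$. It has a parallel orthonormal frame $f_i$ with $f_1$ odd and $f_2,\dots,f_n$ even in $s$. Then $sf_1,f_2,\dots,f_n$ is a holomorphic frame of $L$. Both assertions follow. ∎

**Lemma 2.2.** (a) *The roots of the monodromy reflections span the space $V$ of parallel covectors, and $R$ has no integer eigenvalue.*

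(b) *Let $N$ be a parallel skew-symmetric endomorphism of $L$ such that the entries of $(\det g)N$ are formal power series at $p$. Then $N=0$.*

*Proof.* (a) The fundamental group of $(\Delta\times B)\setminus D$ is generated by $n$ meridians in a generic disc $y={\rm const}$. Let $s_1,\dots,s_n$ be the corresponding reflections and $v_1,\dots,v_n$ their roots.

A vector of $V$ orthogonal to all $v_i$ is a single-valued parallel covector. By Lemma 2.1 and Hartogs' theorem it is holomorphic at $p$. It is closed, so it vanishes by (iii). Hence the $v_i$ form a basis.

If $s_1\cdots s_n\xi=\xi$, then $s_1\xi-\xi$ lies both in ${\bf C}v_1$ and in the span of $v_2,\dots,v_n$. So $s_1\xi=\xi$. Continuing, all $s_i$ fix $\xi$, and $\xi=0$. The product $s_1\cdots s_n$ is the monodromy along the annulus $A$, which has the same eigenvalues as $\exp(-2\pi iR)$. This proves (a).

(b) The restriction of $N$ to $y=0$ is a formal Laurent solution of a Fuchsian system. So it converges, and it continues to $\Delta\setminus0$. Extend it to a parallel endomorphism $\tilde N$ on $A\times B$.

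The equations $\nabla_aN=0$ determine the Taylor coefficients in $y$ recursively from the restriction to $y=0$. Hence the coefficients of $\tilde N$ are meromorphic on $\Delta$, with poles only at $0$, and their Laurent series are the coefficients of $N$. The coefficients of $(\det g)\tilde N$ therefore have no poles, and $(\det g)\tilde N$ extends holomorphically to $\Delta\times B$.

So $\tilde N$ commutes with every $s_i$, and $\tilde Nv_i\in{\bf C}v_i$. As $\tilde N$ is skew-symmetric and $v_i$ is non-isotropic, $\tilde Nv_i=0$. By (a), $N=0$. ∎

**Lemma 2.3.** *There is an Euler curve tangent to $e$, and $R$ is diagonalizable.*

*Proof.* Take the constant covector $u=\eta^{-1}e$ and put $X=gu$. This vector field vanishes at $p$, and its linear part sends $e$ to $e$. By (0.3), ${\cal D}=\nabla_X$ acts on formal sections of $L$.

Both $X$ and ${\cal D}$ act on the finite-dimensional spaces of jets at $p$. Let $S$ and ${\cal D}_S$ be the semisimple parts of their Jordan decompositions. Then $S$ is a formal vector field, and ${\cal D}_S$ is a derivation of $L$ over $S$. There are formal coordinates and a formal frame consisting of eigenvectors.

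The pair $(X,{\cal D})$ also acts on $L^*$ and on $L^*\otimes\Omega^1$, by the Lie derivative on the last factor. Since $\nabla$ is metric and flat, these actions commute with the maps
$$g:L\to L^*,\qquad g\nabla:L\to L^*\otimes\Omega^1 .$$
Both maps descend to jets, so they also intertwine the semisimple parts. Thus $(S,{\cal D}_S)$ preserves $g$ and $\nabla$. After inverting $\det g$, the same is true of $(S,\nabla_S)$.

The difference $N={\cal D}_S-\nabla_S$ is therefore an endomorphism as in Lemma 2.2(b). So ${\cal D}_S=\nabla_S$.

Choose the eigencoordinates so that the first axis is tangent to $e$. On this formal curve $S=\lambda\partial_\lambda$. In the eigenframe, $\lambda\nabla_\lambda=\lambda\partial_\lambda+R$ with $R$ diagonal.

Approximate the curve and the frame by holomorphic ones to high order. We get $\lambda\nabla_\lambda=\lambda\partial_\lambda+R+O(\lambda^k)$, with $k$ larger than every integer difference of eigenvalues of $R$. A holomorphic gauge transformation removes the remainder, which gives (E1). Lemma 2.2(a) gives (E2) and the invertibility of $R$. ∎

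*Proof of Theorem 0.1.* We first observe that an invariant orthogonal decomposition $V=V_1\oplus V_2$, over any neighbourhood of $p$, splits the germ of $g$.

Indeed, the two projectors are holomorphic on $L$, by Lemma 2.1 and Hartogs' theorem. Their images are spanned outside $D$ by closed forms. So locally $M=M_1\times M_2$, with these images equal to $T^*M_1$ and $T^*M_2$. The flat coordinates belonging to $V_i$ are functions on $M_i$. Hence $g$ is a product of flat metrics on $M_1$ and $M_2$, and each factor satisfies (i)–(iii).

We may therefore assume that the germ of $g$ is not a product. By Lemma 2.3, Theorem 1.1(b) applies. We claim that the algebra ${\frak A}$ is local.

Suppose it is not. A solution of WDVV defines an F-manifold. By [He, Theorem 2.11], a germ of an F-manifold with Euler field splits, together with that field, according to the decomposition of its tangent algebra. So $M=M_1\times M_2$ and $\det g=\delta_1\delta_2$, where $\delta_i$ is a function on $M_i$ vanishing at the origin.

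Take the $M_i$ to be balls. The complement of $D$ is then a product. The monodromy group is generated by two commuting subgroups $W_1,W_2$, each generated by reflections. A root of $W_1$ and a root of $W_2$ are thus either orthogonal or proportional.

A common root would span an invariant non-isotropic line, and $n\ge2$. If there is no common root, the spans of the two sets of roots give an invariant orthogonal decomposition of $V$. In both cases $g$ is a product, a contradiction.

So ${\frak A}$ is local. By (1.6) and Theorem 1.1(c), $g$ is the intersection form of a Frobenius manifold. By (ii), the operator $U=\lambda+U_0(y)$ has distinct eigenvalues at a generic point, so the manifold is generically semisimple. A product of two or more factors has reducible discriminant, which gives the second assertion.

For the converse, (i) holds because $\partial_1g=\eta$ on each factor. Next, $\det g$ is a constant times the product of the canonical coordinates. The locus where these are not distinct local coordinates is invariant under the unity, so it contains no component of $D$. This gives (ii). Finally, a nonzero holomorphic parallel covector would give $R$ an integer eigenvalue. ∎

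**Corollary 2.1.** *Suppose that $g$ satisfies* (i) *and* (ii) *and that the eigenvalues of $R$ lie in the interval $(0,1)$. Then $g$ is isomorphic to the germ at the origin of Arnold's metric* [Arn] *on the orbit space of a finite Coxeter group.*

*Proof.* Condition (iii) holds because $R$ has no integer eigenvalue. On each factor in Theorem 0.1, $\nabla E$ is conjugate to $1+\kappa-R$, with $\kappa$ an eigenvalue of $R$. It is diagonalizable, with positive eigenvalues.

By [He, Theorem 5.25], a generically semisimple Frobenius germ with $E=\sum d_\alpha t^\alpha\partial_\alpha$ and all $d_\alpha>0$ is a product of Coxeter Frobenius manifolds. Their intersection forms are Arnold's metrics [Du1]. ∎

## 3. From one Poisson bracket to a bihamiltonian structure

We return to the setting of Definition 0.4 and use the formalism of [Ge], [LZ2]. Let ${\cal A}^p_d$ be the space of differential polynomials in $t^\alpha$ and odd variables $\vartheta_\alpha$, of degree $p$ in $\vartheta$ and of differential degree $d$. Local $p$-vectors of degree $d$ are the classes $\int q$ of densities $q\in{\cal A}^p_d$ modulo the image of $\partial_x$.

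The operator $[P_0,\cdot\,]$ is induced by an odd derivation ${\sf D}$ of ${\cal A}$, which commutes with $\partial_x$ and has square zero. In local flat coordinates $z$ of $g$,
$${\sf D}z^{(s)}=g\,\vartheta^{(s+1)},\qquad{\sf D}\vartheta^{(s)}=0 .\tag{3.1}$$

For $p\geq1$ and $q\in{\cal A}^p$, integration by parts gives
$$p\,q=\vartheta_\alpha\frac{\delta q}{\delta\vartheta_\alpha}+\partial_x(\iota q),\tag{3.2}$$
where $\iota$ is a universal linear differential operator. Also, $\partial_x$ is injective on ${\cal A}^p$.

Put $M_\infty=\{|t^1|>r\}\times B$ and $M_0=M\cap M_\infty$. A density on $M_\infty$ has *order* $\le m$ if its coefficients, multiplied by $(t^1)^{-m}$, are holomorphic at $t^1=\infty$. A multivector has order $\le m$ if it has such a density. The operators $\partial_x$ and $\iota$ do not raise the order, and ${\sf D}$ raises it by at most one.

**Lemma 3.1.** *Let $Q$ be a local $p$-vector on $M_0$ or on $M_\infty$, with $p\ge1$ and degree $d\ge2$. If $[P_0,Q]=0$, then $Q=[P_0,Z]$ on the same domain. On $M_\infty$, if $Q$ has order $\le0$, then $Z$ can be chosen of order $\le-1$.*

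*Proof.* We first construct an operator $h$ on densities of degree $\geq2$, with ${\sf D}h+h{\sf D}=1$, that lowers the order by one.

Use as generators the covariant derivatives
$$X_s=\nabla_x^{s-1}t_x\quad(s\ge1),\qquad\Theta_s=\nabla_x^s\vartheta\quad(s\ge0).$$
In flat coordinates these are $z^{(s)}$ and $\vartheta^{(s)}$. The ordinary Christoffel symbols are entries of $-g^{-1}\Gamma$ and have order $\le-1$. So this change of generators preserves the order.

Let $\nu$ be the number of factors $X_s$ with $s\ge1$ and $\Theta_s$ with $s\ge2$ in a monomial. By (3.1), ${\sf D}$ preserves $\nu$. The globally defined operator
$${\sf k}=\sum_{s\ge1}(g^{-1}X_s)\cdot\frac{\partial}{\partial\Theta_{s+1}}$$
satisfies ${\sf D}{\sf k}+{\sf k}{\sf D}=\nu$ and lowers the order by one. For $\nu>0$ we put $h={\sf k}/\nu$.

For $\nu=0$, identify $g\Theta_1$ with $dt$. Densities of degree $d$ become $d$-forms with values in the flat bundle $\Lambda^\bullet TM$ generated by $\Theta_0$. The operator ${\sf D}$ becomes $d^\nabla$.

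Let $h$ be the Poincaré homotopy operator for the radial contraction of $B$, with coefficients identified by parallel transport. A form of degree $\ge2$ restricts to zero on the line through the centre of $B$. Hence ${\sf D}h+h{\sf D}=1$ in these degrees. Parallel transport along $B$ is holomorphic and invertible at $t^1=\infty$, so $h$ preserves the growth of the coefficients of a form. It removes one factor $dt=g\Theta_1$, so it lowers the order by one.

Now let $Q=\int q$, with $q$ of order $\le0$ in the case of $M_\infty$. By (3.2), ${\sf D}q=\partial_xq_1$, where $q_1$ has degree $d$ and order $\le1$. Injectivity of $\partial_x$ gives ${\sf D}q_1=0$, so $q_1={\sf D}hq_1$.

The density $q'=q-\partial_xhq_1$ is then ${\sf D}$-closed and has order $\le0$. Therefore $q'={\sf D}hq'$, and we take $Z=\int hq'$. On $M_0$ the same argument applies, without the estimates. ∎

**Lemma 3.2.** *Let $Q$ be a local $p$-vector on $M$, with $p\ge1$ and degree $d\ge2$. Suppose that $[P_0,Q]$ is independent of $t^1$. Then*
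$$Q=Q'+[P_0,Y],$$
*where $Y$ is holomorphic on $M$ and $Q'$ is independent of $t^1$.*

*Proof.* The cocycle $[P_0,Q]$ extends to $M_\infty$ and has order $\le0$. By Lemma 3.1 it equals $[P_0,Z]$, with $Z$ of order $\le-1$. On $M_0$ the difference $Q-Z$ is a cocycle. By the same lemma it equals $[P_0,\tilde Y]$.

Split a density of $\tilde Y$ by its Laurent series in $t^1$. This gives $\tilde Y=Y+Y_-$, with $Y$ holomorphic on $M$ and $Y_-$ of order $\le-1$ on $M_\infty$. On $M_0$ we then have
$$Q':=Q-[P_0,Y]=Z+[P_0,Y_-].$$
The middle expression is holomorphic on $M$. The last one is holomorphic on $M_\infty$ and has order $\le0$. So the coefficients of $\delta Q'/\delta\vartheta$ are bounded entire functions of $t^1$. By Liouville's theorem and (3.2), $Q'$ is independent of $t^1$. ∎

*Proof of Theorem 0.2.* We identify Miura transformations with exponentials of vector fields $\sum\epsilon^{2k}X_k$, $\deg X_k=2k$.

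(a) Suppose that $P_1,\dots,P_{k-1}$ are independent of $t^1$. The Jacobi identity gives
$$[P_0,P_k]=-\tfrac12\sum_{0<j<k}[P_j,P_{k-j}],$$
and the right side is independent of $t^1$. By Lemma 3.2, $P_k=P_k'+[P_0,Y]$ with $P_k'$ independent of $t^1$. The transformation generated by $\pm\epsilon^{2k}Y$ replaces $P_k$ by $P_k'$ and does not change the earlier terms. The composition of these transformations over all $k$ converges in the $\epsilon$-adic topology.

(b) Let $P$ and $P'=\psi P$ be normal, with $\psi=\exp(\epsilon^{2k}X+O(\epsilon^{2k+2}))$. Then $[P_0,X]=\pm(P_k'-P_k)$ is independent of $t^1$. By Lemma 3.2, $X=X'+[P_0,Y]$ with $X'$ independent of $t^1$. Moreover
$$[P_\eta,X']=\partial_1[P_0,X']=0 .$$
So $\chi=\exp(-\epsilon^{2k}X')$ takes normal deformations to normal ones. The Hamiltonian flow $\phi=\exp(-\epsilon^{2k}[P,Y])$ preserves $P$.

Hence $\chi\psi\phi$ takes $P$ to the normal deformation $\chi P'$, and it equals the identity modulo $\epsilon^{2k+2}$. Iterating, we obtain a convergent product of transformations independent of $t^1$ that takes $P'$ to $P$. Applying $\partial_1$ to this relation shows that the product preserves $P_\eta$. ∎

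**Corollary 3.1.** *Let $P=P_0+\sum\epsilon^{2k}P_k$, $\deg P_k=2k+1$, be any local Poisson bracket with coefficients holomorphic in a neighbourhood of $p$. Suppose that its leading metric satisfies* (i)–(iii) *at $p$, or has a nonresonant zero there. Then near $p$ the bracket $P$ belongs to a bihamiltonian structure. It has $n$ infinite sequences of linearly independent, pairwise commuting local Hamiltonians.*

*Proof.* By Lemma 2.3 and Theorem 1.1 we may put $g$ in normal form, with $R$ having no integer eigenvalue. By Theorem 0.2 we may then assume that $P$ is normal.

Start from $H_{\alpha,0}=\int t^\alpha$ and solve the recursion
$$[P_\eta,H_{\alpha,j+1}]=[P,H_{\alpha,j}].$$
The right side is a $P_\eta$-cocycle whose terms have positive degree. It is therefore exact on $\Delta\times B$ by [Ge]. The Hamiltonians commute by Magri's argument [Mag].

Let $h_j$ be the leading density in one of these sequences. On the $t^1$-axis the recursion reads
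$$\partial_1(dh_{j+1})=(t^1\partial_1+R)\,dh_j .$$
So $dh_j$ is a polynomial in $t^1$ with leading term
$$\frac{(t^1)^j}{j!}\,R(R+1)\cdots(R+j-1)\,dh_0 .$$
These matrices are invertible, which proves independence. ∎

Finally, let $\Delta\times B$ come from a point of a Frobenius manifold at which the canonical coordinates $u_1,\dots,u_n$ are distinct, with $B$ sufficiently small. The discriminant is the disjoint union of the hypersurfaces $u_i=0$. For a deformation $P$, let $Q^{\alpha\beta}(t)$ be the coefficient of $\partial_x^3$ in $P_1$. Put
$$c_i=\left.\frac{Q(du_i,du_i)}{3\,\eta(du_i,du_i)^2}\right|_{u_i=0}.\tag{3.3}$$

We use the following facts about semisimple pencils on a small polydisc.

1. For a pencil $(P,P_\eta)$, the fraction in (3.3) is the $i$-th central invariant. It depends only on $u_i$ [DLZ1].
2. Suppose two such pencils have the same central invariants and agree modulo $\epsilon^{2k}$. Then $P_k'-P_k=[P_0,X]$ with $[P_\eta,X]=0$. A vector field of degree $\ge2$ commuting with both $P_0$ and $P_\eta$ is zero [LZ1], [DLZ1].
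3. Any central invariants are realized by a deformed pencil [CPS]. If they are constant, the pencil can be taken in the form $(P,P_\eta)$, even in $\epsilon$, with $\partial_1P=P_\eta$ [FL].

**Corollary 3.2.** *The functions $c_i$ are constant. They give a bijection between ${\bf C}^n$ and the equivalence classes of deformations of the single bracket $P_0$.*

*Proof.* A Miura transformation changes $Q$ by a matrix of the form $Sg+gS^T$. Since $g\,du_i=0$ on $u_i=0$, the functions $c_i$ are invariants. By Theorem 0.2 we may assume that $P$ is normal. The fraction in (3.3) is then independent of $t^1$, so it is constant by fact 1.

The deformations given by fact 3 have corrections independent of $t^1$. They therefore extend to $\Delta\times B$, and all values of the $c_i$ occur.

Let $P$ and $P'$ be normal, with the same $c_i$, and equal modulo $\epsilon^{2k}$. Take $X$ from fact 2. Then $[P_\eta,\partial_1X]=0$ and
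$$[P_0,\partial_1X]=\partial_1(P_k'-P_k)-[P_\eta,X]=0 .$$
By fact 2 again, $\partial_1X=0$. So $X$ extends to $\Delta\times B$, and the transformation it generates preserves normality and removes the difference at order $\epsilon^{2k}$. Induction on $k$ completes the proof. ∎

**Example 3.1.** For $n=1$ and $g=2t$, every deformation holomorphic at $t=0$ is equivalent to the Virasoro bracket $2t\partial_x+t_x+c\,\epsilon^2\partial_x^3$. For $c\neq0$ the pencil given by Theorem 0.2 is that of KdV. Corollary 3.2 extends this to every semisimple Frobenius manifold, with one central charge attached to each sheet of the discriminant.
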